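# Finite-size scaling at the third-order transition of the integrable $p_x+ip_y$ superfluid

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how the third-order quantum phase transition of the integrable $p_x+ip_y$ pairing model emerges from its exact finite-size ground state. For $L$ pair levels, the energy equals its mean field value plus an explicit fluctuation term, up to $O(L^{-1}\ln^2L)$. This estimate is uniform through the gapless Read-Green line and extends to complex coupling, so it can be differentiated. We deduce that the third derivative of the exact energy density follows a universal scaling function in a window of width $L^{-1/2}$. We give this function, the width and the limiting jump in closed form. The nearest exceptional point of the ground state lies at distance $L^{-1/2+o(1)}$ from the critical coupling. The proofs rest on an ordering property of the conserved charges, which gives a large spectral gap for one combination of them even at criticality.

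## I. Introduction

A two-dimensional Fermi gas with $p_x+ip_y$ pairing has two superfluid phases, called weak pairing and strong pairing. They break the same symmetry and differ in topology. The quasiparticle gap closes at the quantum phase transition (QPT) between them [1]. This QPT can be studied at fixed particle number in the hyperbolic Richardson-Gaudin (RG) model [2–4],

$$H=\sum_{i=1}^L\eta_in_i-G\sum_{i,j=1}^L\sqrt{\eta_i\eta_j}\,S_i^+S_j^- .\tag{1}$$

Here $S_i^+$ creates a pair $(k,-k)$ of energy $\eta_i\propto k^2$, and $n_i=S_i^+S_i^-$ takes the values 0 and 1. We write $E$ for the lowest energy with $M$ pairs and no unpaired fermions, and set $\rho=M/L$ and $g=GL$.

Rombouts, Dukelsky and Ortiz [4] solved the continuum limit of the RG equations. From a plot of the derivatives of the resulting energy density, they identified a third-order QPT on the Read-Green line $g_c=1/(1-2\rho)$. Shen, Isaac and Links [5] later showed that the assumed distribution of Bethe roots can be inconsistent, and recovered the same energy from a continuum equation for the conserved charges. Finite systems have been examined numerically [6].

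Corrections in $1/L$ are usually obtained from Richardson's formal expansion [7–9], which can break down where the gap closes [10]. On the rigorous side, Hainzl and Panza [11] bound the error of mean field theory by $O(1)$ in a grand-canonical $s$-wave model. An estimate of that size cannot resolve the present QPT, because the singular part of the total energy is only of order $L^{-1/2}$ in the critical window. Moreover, concavity in $g$ transfers convergence of the energy to its first derivative only. These results therefore do not determine whether the third derivative of the exact energy converges, or how its jump forms.

We answer both questions by proving

$$\frac1L\frac{\partial^3E}{\partial g^3}=e_{\rm reg}(g)+J\,\Phi(Y)+O(L^{-1/2}\ln^7L),\qquad Y\propto\sqrt L\,(g_c^{-1}-g^{-1}).\tag{2}$$

The function $e_{\rm reg}$ is continuous and the amplitude $J$ is explicit. The scaling function $\Phi$ passes from $-1$ to $1$ and, on a square torus, depends only on the boundary conditions. Related scaling functions are known for noninteracting fermions in one dimension [12]. Equation (2) holds for the interacting, number-conserving ground state, with no assumption about its Bethe roots.

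Section II collects the algebraic tools. Section III states the energy estimate and derives the scaling law and the location of the exceptional points. Section IV proves the gap theorem and, from it, the energy estimate. The Appendices treat the mean field equations, the energy at integer $1/G$, and the lattice sums.

## II. Algebraic formulation of the model

### A. Conserved charges

We keep $M$ fixed and define

$$\kappa=G^{-1}-1,\qquad \nu=\kappa-L+2M .\tag{3}$$

Thus $\nu=2Q+1$ in the notation of Ref. [4]. It is negative in strong pairing and positive in weak pairing. For distinct levels, the commuting integrals of motion [4,13] can be normalized as

$$\hat\Lambda_j=M+(\nu-M)n_j+\sum_{i\ne j}\frac{B_{ij}}{\eta_j-\eta_i},\tag{4}$$

$$B_{ij}=\eta_in_i(1-n_j)+\eta_jn_j(1-n_i)-\sqrt{\eta_i\eta_j}\,(S_i^+S_j^-+S_j^+S_i^-).$$

Summation gives

$$\sum_j\hat\Lambda_j=M(M+\kappa),\qquad H=G\sum_j\eta_j(\hat\Lambda_j-M).\tag{5}$$

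Let $W(z)=\sum_iz/(z-\eta_i)$. Suppose that the pairons $E_\alpha$ solve the RG equations

$$\sum_{\alpha'\neq\alpha}\frac{2E_\alpha}{E_\alpha-E_{\alpha'}}=\nu-1+W(E_\alpha).\tag{6}$$

Then the Bethe vector $\prod_\alpha\sum_i\sqrt{\eta_i}\,(\eta_i-E_\alpha)^{-1}S_i^+|0\rangle$ has energy $\sum_\alpha E_\alpha$ and charges $\Lambda_j=\sum_\alpha\eta_j/(\eta_j-E_\alpha)$.

We use the differential form of these equations [7,14]. The polynomial $P(z)=\prod_\alpha(z-E_\alpha)$ obeys

$$\mathcal LP\equiv zP''-(\nu-1+W)P'+\sum_i\frac{\Lambda_i}{z-\eta_i}\,P=0.\tag{7}$$

With $w=zP'/P-\nu/2$ and $w_i=\Lambda_i-\nu/2$, this becomes

$$zw'+w^2-Ww-\frac{\nu^2}4+z\sum_i\frac{w_i}{z-\eta_i}=0.\tag{8}$$

We need the following form of completeness of the Bethe ansatz (compare Ref. [15]).

**Lemma 1:** Let $\kappa>0$, and let $\Lambda_j$ be the charges of any joint eigenstate. Then Eq. (7) has a real monic polynomial solution of degree $M$, and all its solutions are holomorphic at every $\eta_j$.

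**Proof:** By Eq. (5), the exponents at infinity are $M$ and $M+\kappa$. The coefficients of the series solution $z^M+\cdots$ are therefore polynomials in $\kappa$ and the $\Lambda_j$, divided by factors $m(m+\kappa)$ with $m\ge1$. Termination of the series is a set of polynomial conditions on the charges. So is the absence of a logarithm at $\eta_j$, where the exponents are 0 and 2.

For small $G$, the implicit function theorem gives a solution $E_\alpha=\eta_{i_\alpha}(1-G)+O(G^2)$ of Eq. (6) for each set of $M$ levels. The corresponding Bethe vectors form a basis, and each satisfies all these conditions. The conditions thus hold as identities between the matrices $\hat\Lambda_j$. Being rational in $\kappa$, they extend to all $\kappa>0$. ∎

### B. Ground state pairons

For $G>0$, the Perron-Frobenius theorem shows that the ground state is the unique eigenvector of $H$ with positive components. In particular, it is a joint eigenstate of the charges.

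**Lemma 2:** Let $1/G>1$ be an integer, and suppose that $M'=M-\max(\nu,0)\geq1$. Then the ground state has

$$w(z)=\frac{|\nu|}2+\sum_{\alpha=1}^{M'}\frac z{z+x_\alpha}=\frac{L-\kappa}2+\frac Ez+O(z^{-2}),\qquad w_i=w(\eta_i).\tag{9}$$

The $x_\alpha$ are positive, distinct and continuous in the levels.

**Proof:** For $\nu\le0$ we use Stieltjes' argument. With $E_\alpha=-x_\alpha$, Eq. (6) is the stationarity condition of

$$2\sum_{\alpha<\alpha'}\ln|x_\alpha-x_{\alpha'}|+(1-\nu)\sum_\alpha\ln x_\alpha-\sum_{\alpha,i}\ln(x_\alpha+\eta_i).$$

This function is strictly concave in the ordered variables $\ln x_\alpha$. Since $\nu<1$ and $\kappa>-1$, it tends to $-\infty$ at the boundary and at infinity. It thus has a unique maximum, which depends continuously on the levels. The Bethe vector has positive components and is therefore the ground state, an observation also used in Ref. [16].

For $\nu>0$ we use the duality of Refs. [2–4]. Let $t_j=\eta_j^{-1/2}S_j^+$ and $T=\sum_jt_j$. One checks that

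$$[n_j,T]=t_j,\qquad [B_{ij},T]=(\eta_j-\eta_i)(t_jn_i-t_in_j).$$

On the sector with $M'$ pairs, the commutator of the sum in Eq. (4) with $T^\nu$ is then $\nu M't_jT^{\nu-1}-\nu T^\nu n_j$. Hence $\hat\Lambda_jT^\nu=T^\nu(\hat\Lambda_j+\nu)$ on that sector, whose own parameter is $-\nu$. The operator $T^\nu$ preserves positivity, so it maps ground state to ground state. It leaves every $w_j$ and the energy unchanged. ∎

## III. Finite-size structure of the phase transition

### A. The energy of finite systems

We order the levels, set the cutoff to one, and assume only that

$$c_0\,i/L\le\eta_i\le1\qquad(i=1,\dots,L)\tag{10}$$

for some $c_0>0$. This holds for a quadratic dispersion in two dimensions. The parameters $(\rho,g)$ range over a compact subset of

$$0<\rho<1,\qquad g>1/(1-\rho).$$

This region lies beyond the Moore-Read line and contains the whole Read-Green line. Positive constants $c$ and $C$ may change from line to line, and depend only on $c_0$ and the compact set. We take $L$ large and write $\ell=\ln L$.

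With chemical potential $\mu$, pairing field $\Delta$ and $\beta=2(\Delta^2-\mu)$, define

$$R(z)=\sqrt{z^2+2\beta z+4\mu^2},\qquad R_i=R(\eta_i),\qquad s=\sqrt{\beta^2-4\mu^2}.$$

The branch is fixed by $R\sim z$ at infinity, with a cut on $[-\beta-s,-\beta+s]$. The parameters are determined by the mean field equations

$$\sum_i\frac{\eta_i}{R_i}=\kappa,\qquad\sum_i\frac{2\mu}{R_i}=\nu.\tag{11}$$

The mean field energy and its random-phase correction are

$$E_0=\frac12\sum_i(\eta_i-R_i)+\frac{\kappa\beta}2+\mu\nu,\tag{12}$$

$$E_1=\frac s{2\pi}\int_0^\pi\cos\varphi\;\ln\!\Big[\frac1L\sum_i\frac{\eta_i}{R_i(\eta_i+\beta-s\cos\varphi)}\Big]d\varphi.\tag{13}$$

**Theorem 1:** The exact energy $E(g)$ continues analytically to $|\operatorname{Im}g|\le cL^{-1/2}\ell^{-1/2}$. In the narrower strip $|\operatorname{Im}g|\le cL^{-1/2}\ell^{-3/2}$, it satisfies $|E-E_0-E_1|\le C\ell^2/L$. Consequently, for real $g$ and every $n\geq0$,

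$$\big|\partial_g^n(E-E_0-E_1)\big|\le C^{n+1}n!\,L^{n/2-1}\ell^{\,2+3n/2}.\tag{14}$$

The proof is completed in Sec. IV. It compares $w$ with

$$w_0=\frac{W-Rh}2,\qquad h(z)=\sum_i\frac{\eta_i}{R_i(z-\eta_i)}.$$

The function $w_0$ is regular at the levels. By Eq. (11), it equals $(L-\kappa)/2+E_0/z+O(z^{-2})$ at infinity. It solves Eq. (8) without the derivative term:

$$w_0^2-Ww_0=\frac{R^2h^2-W^2}4=\frac{\nu^2}4-z\sum_i\frac{w_0(\eta_i)}{z-\eta_i}.\tag{15}$$

Indeed, the last two expressions are rational and bounded at infinity, have the same simple poles and residues, and agree at $z=0$.

The next two lemmas are proved in Appendices A and B.

**Lemma 3:**

(i) Equations (11) have a unique solution with $\beta>2|\mu|$. It satisfies $\beta-2|\mu|\ge c$ and $\beta\le C$.

(ii) The functions $E_0$ and $E_1$ are analytic for $|\operatorname{Im}g|\le cL^{-1/2}$. There, $E_0$ and its first three derivatives are $O(L)$, while $E_1=O(1)$ and $\partial_g^2E_1=O(\ell)$.

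(iii) For real $g$, one has $w_0(\eta)\ge cL\sqrt\eta$ on $(0,1]$, and $|\partial_\nu^2w_0(\eta_j)|\le C/(L\sqrt{\eta_j})$ at fixed $M$.

**Lemma 4:** If $1/G$ is an integer, then $|w-w_0|\le C$ on $[\eta_1,1]$ and $|E-E_0-E_1|\le C\ell/L$.

### B. The third derivative and its scaling function

Consider a square torus with periodic or antiperiodic boundary conditions in each direction. There is one level for each pair $\pm k$:

$$\eta_k=\frac{|k|^2}{N^2},\qquad k\in\mathbb Z^2+\theta,\quad 0<|k|\le N,\quad\theta\in\{0,\tfrac12\}^2.\tag{16}$$

Then $L=\pi N^2/2+O(N)$ and Eq. (10) holds. The choice $\theta=0$ is the geometry of Ref. [4]. Let $\varepsilon(g)$ be the continuum energy density of that work. It is obtained from $E_0/L$ by replacing $L^{-1}\sum_i$ with $\int_0^1d\eta$ and $\kappa/L$ with $1/g$.

Let $\rho$ range over a compact subset of $(0,1/2)$, and define $\tau>0$ by

$$\coth\tau-\frac\tau{\sinh^2\tau}=1-2\rho=\frac1{g_c}.\tag{17}$$

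The amplitude, the scaling variable and the scaling function are

$$J=\frac{\sinh^2\tau}{4\tau^3g_c^6},\qquad Y=\frac{\sinh\tau}\tau\sqrt{\frac L{2\pi}}\,\Big(\frac1{g_c}-\frac1g\Big),\tag{18}$$

$$\Phi_\theta(Y)=\frac{3Y}{4\pi}\sum_{0\neq k\in\mathbb Z^2+\theta}\frac{|k|^2}{(|k|^2+Y^2)^{5/2}}.\tag{19}$$

The function $\Phi_\theta$ is odd and real analytic. It equals $-(4\pi)^{-1}\sum_k\partial_Y^3\sqrt{|k|^2+Y^2}$, so it is proportional to the third mass derivative of the zero-point energy of a Majorana fermion on the torus. For $Y\ne0$, Poisson summation gives

$$\Phi_\theta(Y)=\operatorname{sgn}Y\sum_{m\in\mathbb Z^2}(-1)^{2m\cdot\theta}\,(1-\pi|m||Y|)\,e^{-2\pi|m||Y|}.\tag{20}$$

It therefore approaches $\pm1$ exponentially.

**Theorem 2:** The function $e_{\rm reg}(g)=\varepsilon'''(g)-J\operatorname{sgn}(g-g_c)$ extends continuously through $g_c$. Uniformly in $(\rho,g)$,

$$\frac1L\frac{\partial^3E}{\partial g^3}=e_{\rm reg}(g)+J\,\Phi_\theta(Y)+O(L^{-1/2}\ell^7).\tag{21}$$

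Thus the thermodynamic limit commutes with the third derivative for $g\ne g_c$, and the jump equals $2J$. At $g=g_c$ the exact third derivative converges to the midpoint of the jump.

**Proof:** By Eq. (14), Lemma 3(ii) and Cauchy's inequality, we may replace $E$ by $E_0$ within the stated error. Put

$$U(\mu,\beta)=\frac1{2L}\sum_iR_i,\qquad p=(\mu,\beta),\qquad t=\frac\kappa L=\frac1g-\frac1L.$$

Equations (11) read $\nabla U=(t-1+2\rho,\ t/2)$, and stationarity gives $d(E_0/L)/dt=\mu+\beta/2$. Two further differentiations yield

$$\frac{d^3}{dt^3}\frac{E_0}L=-U'''[\dot p,\dot p,\dot p],\qquad\dot p=(U'')^{-1}(1,\tfrac12).\tag{22}$$

Appendix C shows that, apart from $U_{\mu\mu\mu}$, every derivative of $U$ up to third order equals its continuum value up to $O(\ell L^{-1/2})$. These continuum values have modulus of continuity $O(x\ln(1/x))$ in $p$. The same statements hold for

$$U_{\mu\mu\mu}+\frac8\beta\Phi_\theta(y),\qquad y=\mu N\sqrt{2/\beta},\tag{23}$$

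where $\Phi_\theta(y)$ is replaced by $\operatorname{sgn}\mu$ in the continuum.

The Hessian $U''$ has a bounded inverse (Appendix A). Hence $p$ is also within $O(\ell L^{-1/2})$ of its continuum value. The continuum chemical potential has the sign of $g_c-g$. Since $dt/dg=-g^{-2}$, we obtain for $g\ne g_c$

$$\partial_g^3\frac{E_0}L=\varepsilon'''(g)+\frac{8\dot\mu^3}{\beta g^6}\big[\Phi_\theta(-y)-\operatorname{sgn}(g-g_c)\big]+O(\ell^2L^{-1/2}).\tag{24}$$

The same decomposition shows that the jump of $\varepsilon'''$ is twice the critical value of the prefactor.

At the continuum critical point, $\mu=0$. Writing $2\beta=1/\sinh^2\tau$, we find $\int_0^1d\eta/R=2\tau$, and the gap equation becomes Eq. (17). Also $U_{\mu\beta}=0$ and $U_{\mu\mu}=4\tau$. Therefore $\dot\mu=1/(4\tau)$, and the prefactor equals $J$.

Finally, Eq. (11) gives

$$\mu=\frac{g^{-1}-g_c^{-1}-L^{-1}}{2L^{-1}\sum_iR_i^{-1}},$$

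with a denominator between $c$ and $C$. If $|g-g_c|\le C\ell L^{-1/2}$, then $-y=Y+O(\ell^3L^{-1/2})$ and the prefactor is $J+O(\ell^2L^{-1/2})$. Outside this window, Eq. (20) shows that $\Phi_\theta(-y)$ and $\Phi_\theta(Y)$ both equal $\operatorname{sgn}(g-g_c)+O(1/L)$. This proves Eq. (21) for $g\neq g_c$, and continuity extends it to $g_c$. ∎

### C. Higher derivatives and exceptional points

For finite $L$, the only singularities of $E(g)$ at finite $g$ are complex branch points, called exceptional points. Their approach to the real axis is a signature of a QPT, studied numerically in Lipkin models in Ref. [17]. Here its exponent can be determined exactly.

**Theorem 3:** In the setting of Theorem 2, for fixed $n\ge4$ and bounded $Y$,

$$\frac1L\frac{\partial^nE}{\partial g^n}=J\Big(\frac{dY}{dg}\Big)^{n-3}\big[\Phi_\theta^{(n-3)}(Y)+o(1)\big].\tag{25}$$

The radius of convergence $r_L$ of the Taylor series of $E$ about $g_c$ satisfies, for every $\epsilon>0$,

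$$c\,(L\ln L)^{-1/2}\le r_L\le C_\epsilon L^{-1/2+\epsilon}.$$

**Proof:** By Lemma 3(ii), $\partial_g^3E_0/L$ is bounded and analytic in a fixed strip of the $Y$ plane. For bounded real $Y$, it differs from $e_{\rm reg}(g_c)+J\Phi_\theta(Y)$ by $o(1)$. Vitali's theorem extends this convergence to all $Y$ derivatives. By Eq. (14) and Lemma 3(ii), $E-E_0$ contributes only $O(L^{n/2-2}\ell^{2+3n/2})$. This proves Eq. (25).

The lower bound on $r_L$ is part of Theorem 1. For the upper bound, note that $\Phi_\theta$ is analytic and is not a polynomial. Hence $\Phi_\theta^{(n-3)}(0)\ne0$ for arbitrarily large $n$. The continued function $E$ remains an eigenvalue of $H$, so $|E|\le CL$ for $|g-g_c|<\min(r_L,1)$. For such $n$, Cauchy's inequality gives

$$c_nL^{(n-3)/2}\le C\,n!\,\min(r_L,1)^{-n}.$$

It follows that $r_L\le C_nL^{-1/2+3/(2n)}$. ∎

## IV. Ordering of the conserved charges

Lemma 4 controls the energy only at integer $1/G$. On the weak-pairing side, the pairons collapse to the origin at these couplings and spread into the complex plane between them [4]. We avoid following this motion by applying perturbation theory to the conserved operator

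$$\mathcal C=-\sum_j\eta_j^{-1/2}\hat\Lambda_j.$$

The levels are assumed distinct until the end of this section.

### A. A gap that survives at criticality

If $\chi$ is nondecreasing, Eq. (4) shows that $\sum_j\chi(\eta_j)\hat\Lambda_j$ has nonpositive off-diagonal elements. The ground state of $H$ is a positive eigenvector of this matrix, so it belongs to the lowest eigenvalue.

Denote the ground state charges by $\Lambda_j$, and those of another joint eigenstate by $\tilde\Lambda_j$. Taking $\chi$ to be a step function gives

$$D(\eta)\equiv\sum_{j:\,\eta_j>\eta}(\tilde\Lambda_j-\Lambda_j)\ge0.\tag{26}$$

By Eq. (5), $D$ vanishes outside $[\eta_1,\eta_L]$. Summation by parts expresses the excitation $\gamma$ of $\mathcal C$, and the change $f(x)$ of the last coefficient of Eq. (7) at $z=-x<0$, as

$$\gamma=\frac12\int\frac{D(\eta)}{\eta^{3/2}}\,d\eta,\qquad f(x)=\int\frac{D(\eta)}{(x+\eta)^2}\,d\eta\geq0.\tag{27}$$

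**Theorem 4:** If $1/G$ is an integer, the lowest eigenvalue of $\mathcal C$ is simple and lies at least $cL$ below the rest of its spectrum.

**Proof:** Let $\tilde P$ be the polynomial that Lemma 1 assigns to an excited joint eigenstate. We distinguish two cases.

*Case (i): $\nu\le0$ or $\tilde P(0)=0$.* The exponents of Eq. (7) at the origin are $0$ and $\nu$. If $\nu>0$, both $P$ and $\tilde P$ are therefore divisible by $z^\nu$. By Eq. (8), removing this factor changes $\nu$ to $-\nu$ and leaves $w$ and $f$ unchanged. We may thus assume $\nu\le0$ and $P=\prod_\alpha(z+x_\alpha)$.

Write

$$\tilde P=P+\sum_\alpha\xi_\alpha\frac{x_\alpha P}{z+x_\alpha}.$$

The real vector $\xi$ is nonzero, because the two energies differ. At $z=-x_\alpha$, Eq. (7) and its derivative give

$$\mathcal L\frac P{z+x_{\alpha'}}=\frac{2x_\alpha P'}{(x_\alpha-x_{\alpha'})^2}\quad(\alpha'\ne\alpha),\qquad\mathcal L(MP-zP')=-x_\alpha u(x_\alpha)P',$$

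where $u(x)=\sum_i\eta_i/(x+\eta_i)^2$. Note that $MP-zP'=\sum_\alpha x_\alpha P/(z+x_\alpha)$. The differential equation for $\tilde P$, evaluated at $-x_\alpha$, therefore becomes

$$(\mathcal G\xi)_\alpha\equiv\sum_{\alpha'\ne\alpha}\frac{2x_{\alpha'}(\xi_\alpha-\xi_{\alpha'})}{(x_\alpha-x_{\alpha'})^2}+u(x_\alpha)\xi_\alpha=f(x_\alpha)\xi_\alpha.\tag{28}$$

The matrix $\mathcal G$ has negative off-diagonal elements and positive row sums. Hence $\mathcal Gv\ge0$ implies $v\ge0$, as one sees at the smallest component of $v$.

We now construct a comparison vector. Fix $\eta\in[\eta_1,1]$. For the vector with components $1/(x_\alpha+\eta)$, partial fractions and Eq. (6) reduce the sum in Eq. (28) to

$$\frac1{(x_\alpha+\eta)^2}\Big[2w(\eta)+\frac{x_\alpha-\eta}{x_\alpha+\eta}-W(-x_\alpha)\Big].$$

Equation (10) gives $u(x)\ge cL/(1+x)^2$ and $x\sum_i(x+\eta_i)^{-2}\le CL/(1+x)$. Consequently $W(-x)\le Kx(1+x)u(x)$ for a constant $K$. Since $x(1+x)/(x+\eta)^2\le1/\eta$, we find

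$$\mathcal G\Big(\frac1{x_\alpha+\eta}+\frac K\eta\Big)\ge\frac{2w(\eta)-1}{(x_\alpha+\eta)^2}.$$

Lemmas 3(iii) and 4 give $2w(\eta)-1\ge cL\sqrt\eta$. By Eqs. (26) and (27), the vector

$$v_\alpha=\int\frac{D(\eta)}{2w(\eta)-1}\Big(\frac1{x_\alpha+\eta}+\frac K\eta\Big)d\eta$$

satisfies $(\mathcal Gv)_\alpha\ge f(x_\alpha)$ and $v_\alpha\le C\gamma/L$.

Equation (28) is homogeneous, so we may rescale to $\max_\alpha|\xi_\alpha|=1$. Then $\mathcal G(v\pm\xi)\ge0$, and hence $|\xi_\alpha|\le v_\alpha$. This proves $\gamma\ge cL$.

*Case (ii): $\nu>0$ and $\tilde P(0)\ne0$.* All solutions of the excited state equation are now holomorphic at the origin as well as at the levels. Since infinity is a regular singular point, they are polynomials. Let $F$ be the ratio of a second real solution to $\tilde P$. The Wronskian is proportional to $z^{\nu-1}\prod_i(z-\eta_i)$, so all critical points of $F$ lie in $[0,\infty]$.

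We use a property of such functions that underlies the work of Eremenko and Gabrielov [18]. No critical value lies in either open half-plane, so $F$ is injective on each component of $F^{-1}(\mathbb C\setminus\mathbb R)$. The negative axis contains no critical point, so the points just above it belong to a single component. If $F$ took the same value at two negative points, their upper half-neighborhoods would have overlapping images, which is impossible. In particular, $F$ has at most one negative pole, and $\tilde P$ has at most one negative zero.

On the other hand, consider

$$\psi(x)=x^{-\nu/2}\,\tilde P(-x)\prod_i(x+\eta_i)^{-1/2}.$$

Equations (8) and (15) give $(x\,d/dx)^2\psi=V\psi$, where, at $z=-x$,

$$V=\frac{R^2h^2}4-\frac{zW'}2-z\sum_i\frac{w(\eta_i)-w_0(\eta_i)}{z-\eta_i}+xf(x).$$

The two middle terms are $O(L)$, using Lemma 4. Equation (27) gives $xf(x)\le\gamma/2$. On the interval $|x-\beta|\le s/2$ we have $R^2\le-3s^2/4$ and $|h|\ge cL$.

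If $\gamma\le L$, it follows that $V\le-cL^2$ on an interval of length at least $c$ in $\ln x$. Sturm's comparison theorem then gives more than one negative zero of $\tilde P$, a contradiction. Thus $\gamma>L$. ∎

### B. Continuation to complex coupling

**Proof of Theorem 1:** We first establish analyticity. At fixed $M$, the operator $\mathcal C(\nu)$ is affine in $\nu$. Denote its slope by $\mathcal C'$ and its lowest eigenvalue by $\lambda(\nu)$. At integer $\nu$, Lemma 4 gives $\lambda=\lambda_0+O(L)$, where

$$\lambda_0(\nu)=-\sum_j\eta_j^{-1/2}\big[w_0(\eta_j)+\nu/2\big].$$

Lemma 3(iii) and Eq. (10) give $|\lambda_0''|\le C\ell$.

Fix an integer $n$ in the range of $\nu$, and put $\sigma=\lfloor\sqrt{L/\ell}\rfloor$. The operator inequalities $\mathcal C(n\pm\sigma)\ge\lambda(n\pm\sigma)$ imply

$$\pm\sigma\big[\mathcal C'-\lambda_0'(n)\big]\le\mathcal C(n)-\lambda(n)+CL\equiv\Theta.\tag{29}$$

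Hence $\|\Theta^{-1/2}[\mathcal C'-\lambda_0'(n)]\Theta^{-1/2}\|\le1/\sigma$. On the circle $|z|=cL/2$, with $c$ from Theorem 4, we also have

$$\big\|\Theta^{1/2}[\mathcal C(n)-\lambda(n)-z]^{-1}\Theta^{1/2}\big\|\le C.$$

A Neumann series now shows that this circle avoids the spectrum of

$$\mathcal C(\nu)-\lambda(n)-(\nu-n)\lambda_0'(n)$$

for all complex $\nu$ with $|\nu-n|\le r$, where $r$ is a small constant times $\sigma$.

The spectral projection $\Pi(\nu)$ defined by the circle is analytic and has rank one. For real $\nu$ it projects onto the lowest eigenvector of $\mathcal C$, which is the ground state of $H$. Since $H$ commutes with $\mathcal C$, the function $\operatorname{Tr}(H\Pi)$ continues $E$ analytically and remains an eigenvalue of $H$. It is therefore $O(L)$. Because $|dg/d\nu|$ is of order $1/L$, these discs cover the first strip of the theorem.

We next bound $\mathcal E=E-E_0-E_1$. It is $O(L)$ in the disc $|\nu-n|\le r$, and $O(\ell/L)$ at the integers by Lemma 4. Let $m=\lceil2\ell\rceil$ and $b=\lfloor r/4m\rfloor$, and interpolate $\mathcal E$ at the integers $n+jb$ with $|j|\le m$.

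For $\nu=n+b\omega$ with complex $|\omega|\le1/2$, the $j$th Lagrange polynomial has modulus

$$\frac{|\omega|\prod_{i=1}^m|i^2-\omega^2|}{|\omega-j|\,(m+j)!\,(m-j)!}\le\frac C{1+|j|}.$$

The interpolating polynomial is thus $O(\ell^2/L)$. Hermite's remainder formula on the circle $|\nu-n|=r$ bounds the interpolation error by $CL\,4^{-m}\le C/L$. Since $b$ is of order $L^{1/2}\ell^{-3/2}$, this proves the estimate in the second strip. Cauchy's inequality gives Eq. (14).

No constant depends on the spacing of the levels. Degenerate levels are therefore covered by splitting them slightly and applying Vitali's theorem. ∎

## V. Conclusions

The third-order QPT identified in the continuum solution of the $p_x+ip_y$ model [4] is visible in the derivatives of the exact finite-size energy. The jump equals $\sinh^2\tau/(2\tau^3g_c^6)$, and it is rounded over a range of couplings of order $L^{-1/2}$. The shape of the rounding is that of a free Majorana fermion on the torus. The interaction and the density enter only through two scale factors, which we have computed.

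The rounding width and the distance to the nearest exceptional point both scale as the inverse linear size of the system. This corresponds to a correlation length exponent equal to one.

Our results concern the fully paired sector at couplings beyond the Moore-Read line. They do not cover that line or the weak coupling region, where the duality of Lemma 2 is unavailable. We have not tried to optimize the powers of $\ln L$.

## Appendix A: The mean field equations

We prove Lemma 3. Write $\langle\cdot\rangle=L^{-1}\sum_i$. For $x\ge0$, Eq. (10) gives

$$\langle\eta^2\rangle\ge c,\qquad\langle\eta^{-1/2}\rangle\le C,\qquad\Big\langle\frac{\eta^{-1/2}}{x+\eta}\Big\rangle\le\frac C{\sqrt{x+1/L}}.\tag{A1}$$

*Part (i).* Equations (11) define a map from the wedge $\beta>2|\mu|$ into the triangle $\kappa>0$, $\kappa+|\nu|<L$. It is a local diffeomorphism, because

$$U_{\mu\mu}=2\langle(\eta^2+2\beta\eta)/R^3\rangle>0,\qquad U_{\beta\beta}=-\tfrac12\langle\eta^2/R^3\rangle<0.$$

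From $R^2=(\eta+2|\mu|)^2+2\eta(\beta-2|\mu|)$ we obtain

$$\frac\kappa L\le\frac1{\sqrt{2\beta}},\qquad1-\frac{\kappa+|\nu|}L\le\sqrt{2(\beta-2|\mu|)}\,\langle\eta^{-1/2}\rangle.$$

The map is thus proper, and hence is a diffeomorphism onto the triangle. These inequalities also give the stated bounds on $\beta$. It follows that $s\geq c$, that $R_i$ is comparable to $|\mu|+\sqrt{\eta_i}$, and that $\det U''\le-c$. The argument applies equally to the continuum equations.

*Part (ii).* Around a real solution, put $\mu_*=|\mu|+L^{-1/2}$ and consider the complex polydisc $|\delta\mu|\le c\mu_*$, $|\delta\beta|\le c$. In it, each $R_i^2$ changes by a small relative amount. Every derivative of $R_i$ up to third order is $O(\eta_i^{-1/2})$, except for

$$\partial_\mu^3R=-48\mu(\eta^2+2\beta\eta)/R^5.\tag{A2}$$

The average of this term is $O(1)$ by Eq. (A1). Thus $U$ has bounded derivatives up to third order in the polydisc. By the inverse function theorem, $p(g)$ is analytic for $|\operatorname{Im}g|\le cL^{-1/2}$, with bounded first and second derivatives. This proves the claims about $E_0$.

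For $E_1$, write

$$x=\beta-s\cos\varphi=\frac{4\mu^2}{\beta+s}+s(1-\cos\varphi).$$

Each $\eta_i+x$ also changes by a small relative amount in the polydisc. The argument of the logarithm in Eq. (13) therefore stays close to its real value, which lies between $c$ and $C$. Hence $E_1$ is analytic and $O(1)$.

By Eq. (A1) and $|x+\eta_i|\geq c(\varphi^2+\eta_i)$, the derivative of that argument with respect to $\mu^2$ is $O\big((\varphi^2+1/L)^{-1/2}\big)$. Integration gives $\partial_\mu E_1=O(\mu_*\ell)$. Cauchy's inequality in a smaller polydisc bounds all first and second partial derivatives of $E_1$ by $C\ell$. The chain rule gives $\partial_g^2E_1=O(\ell)$.

*Part (iii).* The definition of $w_0$ can be rearranged in two ways:

$$w_0(z)=\frac12\sum_i\frac{2\beta z\eta_i+4\mu^2(z+\eta_i)}{R_i\,[zR_i+\eta_iR(z)]}=\frac L2-\frac12\sum_i\frac{\eta_i(z+\eta_i+2\beta)}{R_i\,[R(z)+R_i]}.\tag{A3}$$

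For $0<z\le1$, the numerators in the first form are at least $c\eta_iR(z)^2$, and the denominators are at most $CR(z)$. Thus $w_0\ge cLR(z)\ge cL\sqrt z$.

In the second form, take $z=\eta_j$. The first and second derivatives of $R_i$ in $(\mu,\beta)$ are $O(1)$ and $O(1/R_i)$. Those of the $i$th summand are therefore $O(1/R_i)$ and $O(1/(R_iR_j))$. Summing over $i$, and using $dp/d\nu=O(L^{-1})$ and $d^2p/d\nu^2=O(L^{-2})$, gives the last claim. ∎

## Appendix B: The energy at integer inverse coupling

We prove Lemma 4 by putting Richardson's expansion [7] in a form with a controlled remainder. Define

$$\delta=w-w_0,\qquad d(z)=\sum_i\frac{\delta(\eta_i)}{z-\eta_i},\qquad A=\max_i|\delta(\eta_i)|.$$

Subtracting Eq. (15) from Eq. (8) gives

$$Rh\,\delta=\delta^2+zw'+zd.\tag{B1}$$

The first two orders at infinity read

$$\sum_i\delta(\eta_i)=0,\qquad\sum_i\eta_i\delta(\eta_i)=(\kappa+1)(E-E_0)+E_0.\tag{B2}$$

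### 1. Bounds near a contour

Let $z_0=c_0/(2L)$, so that $\eta_1\ge2z_0$. Let $\Gamma$ be the wedge $z_0+te^{\pm i\pi/4}$, $t\geq0$, oriented upward. Let $\Omega$ be the union of the discs $|z-\zeta|\le|\zeta|/10$ with $\zeta\in\Gamma$. This set is connected and lies in the right half-plane.

For $z\in\Omega$ and $\eta\ge2z_0$, we have $|z-\eta|\ge c(|z|+\eta)$. For each such $z$, the numbers $z-\eta_i$ lie in a sector of opening at most $\pi-c$. Hence, on $\Omega$,

$$|h|\ge\frac{cL}{1+|z|},\qquad|Rh|\ge cL\sqrt{\frac{|z|}{1+|z|}}\ge c\sqrt L,\qquad\sum_i\Big|\frac z{z-\eta_i}\Big|\le C|Rh|.\tag{B3}$$

We also have

$$|w_0'/h|\le C|z|^{-1/2}.\tag{B4}$$

For bounded $z$, this follows by differentiating the second form in Eq. (A3), using $\operatorname{Re}R\ge0$ and $|R'|\le C|z|^{-1/2}$. For large $z$, it follows from $w_0'=O(L/|z|^2)$.

Assume for the moment that $A\le L^{1/5}$. For $z\in\Omega$, all terms in the sum representation (9) lie in one quadrant. Hence

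$$|zw'|\le\sqrt2\,|w|\le C|Rh|+\sqrt2\,|\delta|,\qquad|zd|\le CA|Rh|.$$

For $|z|\ge2$ there are better bounds. Equation (9) gives $|zw'|\le|E|/|z|\le CL/|z|$, and Eq. (B2) gives $|zd|\le CAL/|z|$. Inserting these estimates in Eq. (B1), we get

$$|\delta|\,\big(|Rh-\delta|-\sqrt2\big)\le\frac{C(1+A)|Rh|}{1+|z|}.$$

Since $|Rh|\geq c\sqrt L$, this excludes $|\delta|=|Rh|/2$. As $\delta$ vanishes at infinity and $\Omega$ is connected, $|\delta|<|Rh|/2$ throughout $\Omega$. The last inequality and Cauchy's estimate then give, on $\Gamma$,

$$|\delta|+|\zeta\delta'|\le\frac{C(1+A)}{1+|\zeta|}.\tag{B5}$$

### 2. Closing the estimate

Divide Eq. (B1) by $zh$. The function $R\delta/z$ is analytic to the right of $\Gamma$. The function $d/h$ is analytic to the left, because the zeros of $h$ lie between the levels. Both are $O(1/z)$ at infinity. For $z\in[2z_0,1]$, Cauchy's formula therefore gives

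$$\frac{R(z)\delta(z)}z=\frac1{2\pi i}\int_\Gamma\Big(\frac{w_0'}h+X\Big)\frac{d\zeta}{z-\zeta},\qquad X=\frac{\zeta\delta'+\delta^2}{\zeta h}.\tag{B6}$$

By Eqs. (B3) and (B5), $|X|\le C(1+A)^2/(L|\zeta|)$. Together with Eq. (B4) and $R(z)\ge c\sqrt z$, this yields

$$|\delta(z)|\le C+C(1+A)^2\,\ell\,L^{-1/2}.$$

Thus $A\le L^{1/5}$ implies $|\delta|\le C$ on $[2z_0,1]$, and in particular $A\le C$.

To remove the assumption, deform the levels to $(1-t)\eta_i+t$ with $0\le t\le1$. Equation (10) is preserved, and $A$ is continuous in $t$. At $t=1$ all levels coincide, so $A=0$ by Eq. (B2). Since $A$ cannot enter the interval $(C,L^{1/5}]$, we have $A\le C$ for all $t$. This proves the first claim of Lemma 4.

### 3. The energy

Insert Eq. (B6) in Eq. (B2), and use

$$\sum_j\frac{\eta_j^2}{R_j(\eta_j-\zeta)}=\kappa-\zeta h(\zeta)=O\Big(\frac L{1+|\zeta|}\Big).$$

The term containing $X$ contributes $O(\ell)$. In the other term we close the contour to the left, around the cut of $R$, and obtain

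$$\frac1{2\pi i}\oint w_0'\Big(\frac\kappa h-\zeta\Big)d\zeta=\frac\kappa{2\pi i}\oint\frac{w_0'}h\,d\zeta+E_0.$$

Now $2w_0'/h=W'/h-R'-Rh'/h$, and the first two terms integrate to zero. Integration by parts gives

$$\frac1{2\pi i}\oint\frac{w_0'}h\,d\zeta=\frac1{4\pi i}\oint\ln(-h)\,dR=E_1.$$

In the last step we put $\zeta=-\beta+s\cos\varphi$ and $R=is\sin\varphi$. Therefore

$$(\kappa+1)(E-E_0)=\kappa E_1+O(\ell).$$

Since $\kappa\ge cL$ and $E_1=O(1)$, the second claim follows. ∎

## Appendix C: Lattice sums

Put $q=k/N$, so that $\eta=|q|^2$. Call a summand *regular* if, for $|q|\le1$, it is $O(|q|^{-1})$ and its first derivatives in $q$, $\mu$ and $\beta$ are $O(|q|^{-2})$.

Compare the average of a regular summand with its integral over the unit disc, one lattice cell at a time. The cells near the origin and at the boundary contribute an error $O(1/N)$. The remaining cells contribute at most

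$$\frac CN\int_{1/N}^1\frac{d|q|}{|q|}=O(\ell/N).$$

Splitting the integral at $|q|=x$ shows that a change of size $x$ in $(\mu,\beta)$ changes it by $O(x\ln(1/x))$.

Since $R$ is comparable to $|\mu|+|q|$, the function $1/R$ is regular. So are all derivatives of $R$ in $(\mu,\beta)$ up to third order, except for the one in Eq. (A2). That derivative differs by a regular function from

$$a(q)=-\frac{96\,\mu\beta\,|q|^2}{(2\beta|q|^2+4\mu^2)^{5/2}}.$$

Its contribution to $U_{\mu\mu\mu}$ is $(4L)^{-1}\sum_{0<|k|\le N}a(k/N)$. Extend this sum to the whole lattice. The added tail is smooth in $(\mu,\beta)$ and equals its integral up to $O(1/N)$. With $y=\mu N\sqrt{2/\beta}$, the full sum is

$$\frac1{4L}\sum_{k\ne0}a(k/N)=-\frac{4\pi N^2}{L\beta}\,\Phi_\theta(y)=-\frac8\beta\,\Phi_\theta(y)+O(1/N).$$

The corresponding integral over the plane is $-(8/\beta)\operatorname{sgn}\mu$. This proves the statements made around Eq. (23).

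Finally, the two-dimensional Fourier transform of $(|k|^2+Y^2)^{-3/2}$ is $2\pi|Y|^{-1}e^{-2\pi|m||Y|}$. Differentiating it in $Y$ gives the transform of the summand in Eq. (19), and Poisson summation gives Eq. (20).
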